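\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname{colim}}
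\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[The correspondence in linear dimension]{The coherent-constructible correspondence for non-toric varieties, in linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu, Treumann and Zaslow identified the equivariant perfect complexes on a proper toric $n$-fold with constructible sheaves on $\R^n$. We remove the toric hypothesis while keeping control of the dimension. Let $X$ be a proper variety over $\Q$ with an action of a split torus $T$ with character lattice $M$. If the shortest resolution of the diagonal by external products has length $\delta$, then $\Perf_T(X)\cong\Sh_{cc}(M_\R\times\R^{30\delta+72};\Lambda)$ for a periodic conical Lagrangian $\Lambda$, and no vector space of dimension less than $\delta$ can serve. If noncompact supports are allowed, every proper $X$ has such a description, and the single space $M_\R\times\R^{240n+192}$ accommodates all smooth $n$-folds. For normal projective $X$ with faithful action, the equivalence can be monoidal, or the second factor can be omitted, only when $X$ is toric.
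\end{abstract}

\maketitle

\section{Introduction}

This paper describes the equivariant perfect complexes on a proper variety with a torus action by constructible sheaves on a real vector space. It also determines, up to a constant factor, how large that vector space must be for the sheaves to have compact support.

Let $T$ be a split torus with character lattice $M$. Building on work of Morelli \cite{Mo} and Bondal \cite{Bo}, Fang, Liu, Treumann and Zaslow \cite{FLTZ} constructed, for each proper toric variety $X$, a monoidal equivalence
\[
\Perf_T(X)\cong\Sh_{cc}(M_\R;\Lambda).
\]
The right side consists of the compactly supported constructible sheaves with singular support in a conical Lagrangian $\Lambda$. One vector space serves for all toric varieties of a given dimension, and only $\Lambda$ changes. This feature survives when $X$ is not toric.

\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth proper variety of dimension $n$ over $\Q$ with an action of $T$, and put $Y=M_\R\times\R^{240n+192}$. There is an $M$-periodic conical Lagrangian $\Lambda\subset T^*Y$ and an equivalence of dg categories
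\[
\Perf_T(X)\cong\Sh_{cb}(Y;\Lambda),
\]
where $\Sh_{cb}$ denotes constructible sheaves whose support has bounded image in $M_\R$. If $X$ is projective with finitely many fixed points, all of them rational, then one can arrange that $\Sh_{cb}(Y;\Lambda)=\Sh_{cc}(Y;\Lambda)$.
\end{theorem}

The torus may be trivial. The last sentence applies, for instance, to split flag varieties and to Hilbert schemes of points on smooth projective toric surfaces. Here and below the equivalences are \emph{$M$-equivariant}: twisting by a character corresponds to translating by it.

The general statement is governed by the diagonal. Let $\delta_T(X)$ be the least $\delta$ such that $\cO_\Delta$ has a filtration with $\delta+1$ layers, each a finite sum of external products $E\boxtimes E'$ of bounded equivariant coherent complexes. Put $\delta_T(X)=\infty$ if there is no such filtration.

\begin{maintheorem}
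Let $X$ be a proper scheme over $\Q$ with an action of $T$ and a cover by $T$-stable affine charts. Put $\delta=\delta_T(X)$.
\begin{enumerate}
\item If $\delta<\infty$, then for $d=30\delta+72$ there is an $M$-periodic conical Lagrangian $\Lambda$ and an $M$-equivariant equivalence
\[
\Perf_T(X)\cong\Sh_{cc}(M_\R\times\R^d;\Lambda).
\]
\item If $\Perf_T(X)$ has an $M$-equivariant full embedding into $\Sh_{cc}(M_\R\times\R^d)$, then $\delta\le\dim T+d$.
\item Even if $\delta=\infty$, there is an $M$-equivariant equivalence $\Perf_T(X)\cong\Sh_{cb}(M_\R\times\R^d;\Lambda)$ for some $d$ and some $M$-periodic $\Lambda$.
\end{enumerate}
\end{maintheorem}

The number $\delta$ is finite for all toric varieties and all Schubert varieties. For a variety with faithful action we have $\dim T\le\dim X\le\delta$. So the least dimension $N=\dim T+d$ of a compactly supported correspondence satisfies
\[
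\delta\le N\le 31\delta+72 .
\]
For a smooth $n$-fold, $\delta$ is either infinite or between $n$ and $8n+4$. These facts are proved in Section \ref{sec:delta}.

Two features of the toric theorem are absent from the Main Theorem. Neither can be kept.

\begin{theorem}\label{thm:toric}
Let $X$ be a normal projective variety with a faithful action of $T$. Suppose that $\Perf_T(X)$ has either
\begin{enumerate}
\item an $M$-equivariant full embedding into $\Sh_{cc}(M_\R)$, or
\item a full embedding into $\Sh_{cc}(Y)$, for some real vector space $Y$, that carries tensor product to convolution.
\end{enumerate}
Then $X$ is toric.
\end{theorem}

\begin{remark}
For toric $X$ the theorem of \cite{FLTZ} remains the stronger one: it has $d=0$ and holds over any noetherian ring. Our Lagrangians depend on choices, and our coefficients have characteristic zero. Some restriction on the field of definition is unavoidable. Indeed, a category $\Sh_{cc}(Y;\Lambda)$ with complex coefficients is equivalent to all its conjugates under $\mathrm{Aut}(\mathbb C)$. By \cite{BO}, the derived category of a quartic del Pezzo surface with transcendental moduli is not.
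\end{remark}

\subsection{Earlier work and mirror symmetry}

The toric correspondence has been extended to toric orbifolds \cite{FLTZ2}, and by Kuwagaki to nonequivariant sheaves on singular and noncomplete toric stacks \cite{Ku}. There are versions over the sphere spectrum \cite{BH}, over Novikov rings (see \cite{KZ}, which builds on work of Vaintrob), and for toric fibrations \cite{HS}. In each of these the space is toric, or toric over a base that is absorbed into the coefficients. Our coefficients are vector spaces. By \cite{NZ,N}, constructible sheaves model Lagrangian branes in a cotangent bundle. Our results can therefore be read as producing homological mirrors for non-toric varieties, of dimension linear in that of the variety.

Favero and Huang \cite{FH} and Hanlon, Hicks and Lazarev \cite{HHL} used the toric correspondence to obtain short resolutions of the diagonal; see also \cite{BC}. Part (2) of the Main Theorem is a form of their argument, and part (1) is its converse.

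\subsection{The proof of the main theorem}

We measure a category by its \emph{depth}, the number of rounds of one-point extensions needed to build it. The proof has three steps.

First, a resolution of the diagonal exhibits the ind-coherent sheaves on $X$ as a retract of a category of depth $\delta+3$ (Section \ref{sec:coherent}). Efimov's homotopy finiteness theorem \cite{E1} is used here to reduce infinitely many relations to finitely many.

Second, we pass from the retraction to a presentation of depth $3\delta+7$ (Section \ref{sec:depth}). This is a quantitative and equivariant form of Efimov's Wall finiteness theorem for dg categories \cite{E2}. The mapping torus in our proof goes back to Mather \cite{Ma}.

Third, we show that each round costs only ten real dimensions (Section \ref{sec:microlocal}). A direct geometric realization of a complex needs as many dimensions as the complex has degrees, and repeated use of stable homotopy would multiply the dimension at each round. We avoid the first loss by folding a complex into a diagram of height two, and the second by using Quillen's Lie models \cite{Q}. Related realizations of linear algebra by spaces appear in \cite{CZ,LS}.

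\section{Notation and conventions}

\subsection{Categories}

We work with $\Q$-linear stable $\infty$-categories, or equivalently pretriangulated dg categories. An \emph{$M$-category} is a compactly generated one with an action of $M$, written $F\mapsto F\langle m\rangle$. Functors between $M$-categories preserve colimits. All functors and natural transformations between them are $M$-equivariant.

Let $\cV$ be the $M$-category of $M$-graded complexes of vector spaces. A \emph{functional} on $\cC$ is a functor $\cC\to\cV$. A compact object $x$ gives the functional
\[
H_x(F)=\bigoplus_m\hom(x\langle m\rangle,F),
\]
which is right adjoint to $V\mapsto V\otimes x$. By the Yoneda lemma, the $H_x$ are the compact objects of the category of functionals, and they generate it.

If the twists of a compact object $G$ generate $\cC$, then $\cC$ is the category of graded right modules over $H_G(G)$. Functionals are then graded left modules, and functors are graded bimodules. A graded module is perfect if and only if the underlying module is, because graded hom is a natural summand of ungraded hom.

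An object $E$ is \emph{built in $\ell$ layers} from a class of objects if there are maps $0=E_0\to\dots\to E_\ell=E$ whose cones are finite sums of shifts and twists of members of the class. Passage to summands is not allowed. The number of layers is subadditive in exact triangles.

\subsection{Schemes and coherent sheaves}

Schemes are separated and of finite type over $\Q$, and varieties are geometrically integral. A $T$-scheme is assumed to have a cover by stable affine charts. This is automatic if it is normal, by Sumihiro's theorem. We write $\Coh_T(X)$ for the bounded derived category of equivariant coherent sheaves, and $\cA_X=\mathrm{Ind}\,\Coh_T(X)$. The dualizing complex is $\omega$, and $\DD$ is Grothendieck duality. The torus acts diagonally on $X\times X$.

\begin{lemma}\label{lem:diag}
Let $X$ be a $T$-scheme.
\begin{enumerate}
\item Some $G\in\Coh_T(X)$ classically generates $D^b\Coh(X)$, and its twists generate $\cA_X$.
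\item $\cO_\Delta$ is a summand of an object built from external products. Moreover $\delta_T(X)<\infty$ if and only if $[\cO_\Delta]$ lies in the image of $G_0^T(X)\otimes G_0^T(X)\to G_0^T(X\times X)$.
\item The identity of $\cA_X$ is a summand of a functor built from functors $H_a\otimes b$, with $a,b\in\Coh_T(X)$. If $\delta=\delta_T(X)<\infty$, the identity itself is built from these in $\delta+1$ layers.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose stable reduced closed subschemes $X_{\mathrm{red}}=X_0\supset X_1\supset\cdots$ with each $X_j\setminus X_{j+1}$ smooth and affine. (On a stable chart, invert a homogeneous function vanishing on the singular locus.) Put $G=\bigoplus\cO_{X_j}$. The structure sheaf generates the derived category of a smooth affine scheme. So d\'evissage and localization show that $G$ and $G\boxtimes G$ generate the nonequivariant categories of $X$ and $X\times X$. Equivariant hom is a summand of nonequivariant hom, so their twists generate the equivariant categories.

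This proves (1), and shows that the objects built from external products form a dense triangulated subcategory of $\Coh_T(X\times X)$. Membership in a dense subcategory is detected in the Grothendieck group \cite[Theorem 2.1]{T2}. This proves (2).

For (3) we follow Lunts \cite{Lu}. Send $E\in\Coh_T(X\times X)$ to the graded bimodule $\hom_{X\times X}(\DD G\boxtimes G,E)$ over $\hom_X(G,G)$. By the K\"unneth formula, $\DD a\boxtimes b$ goes to the bimodule of $H_a\otimes b$. By adjunction, $\Delta_*\omega$ goes to $\hom_X(\DD G\otimes G,\omega)=\hom_X(G,G)$, the bimodule of the identity. Finally $\Delta_*\omega=\DD\cO_\Delta$, and $\DD$ preserves external products.
\end{proof}

\subsection{Constructible and microlocal geometry}\label{sec:ss}

We write $\Sh(Y;\Lambda)$ for the category of all complexes of sheaves of $\Q$-vector spaces on $Y$ with singular support in $\Lambda$. Constructible complexes have finite-dimensional stalks.

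Let $K$ be a locally finite simplicial complex, linearly embedded as a closed subset of a vector space $Y$. We use two standard facts; see \cite[Chapters 7 and 8]{KS}, and \cite[\S4]{GPS} for unbounded complexes.

\smallskip
\noindent(S1) A complex has singular support in the union of the conormal bundles of the open faces if and only if it is supported on $K$ and constant along open faces. Such complexes are the same as functors $\sigma\mapsto F_\sigma$ from the poset of faces to $D(\Q)$.

\smallskip
\noindent(S2) Let $\sigma$ be a face and $J$ a set of vertices of its link. The \emph{chamber} $C(\sigma,J)$ consists of the differentials, at interior points of $\sigma$, of affine functions that vanish on $\sigma$, are negative on $J$, and are positive on the other vertices of the link. It may be empty. If it is not, the microlocal stalk of $F$ along it is
\[
\mu_{\sigma,J}F=\fib\bigl(F_\sigma\to\lim\nolimits_\tau F_{\sigma\cup\tau}\bigr),
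\]
where $\tau$ runs over the nonempty faces of the link with vertices in $J$. The singular support of $F$ is the closure of the union of the chambers where this stalk is nonzero.

\smallskip
No chamber meets the closure of another, since a covector in such a closure vanishes on some vertex of the link.

\section{Categories of finite depth}\label{sec:depth}

\subsection{One-point extensions}

Let $\Phi_1,\dots,\Phi_s$ be functionals on $\cC$. The \emph{one-point extension} $\cC[\Phi_1,\dots,\Phi_s]$ is the category of objects $F\in\cC$ equipped with $V_i\in\cV$ and maps $V_i\to\Phi_iF$.

\begin{definition}
We define the $M$-categories of \emph{depth $\le k$}, each with a class of \emph{finite} functionals, by induction. The zero category has depth $0$. Suppose $\cC$ has depth $\le k$ and the $\Phi_i$ are finite. The finite functionals on $\cC[\Phi_1,\dots,\Phi_s]$ are those built from the $V_i$ and the finite functionals of $\cC$. The full subcategory on which finitely many of them vanish has depth $\le k+1$. Its finite functionals are the restrictions.
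\end{definition}

We call an object $x$ finite if $H_x$ is finite.

\begin{lemma}\label{lem:depth}
Let $\cC$ have depth $\le k$. Its finite functionals have the form $H_x$, are closed under cones, and are built from finitely many of them, which together detect zero objects. The identity of $\cC$ is built in $k$ layers from functors $H_x\otimes y$ with $x,y$ finite.
\end{lemma}

\begin{proof}
Consider first an extension by $\Phi_i=H_{c_i}$. The forgetful functor $U$ has the left adjoint $L(F)=(F,0)$, and $H_xU=H_{Lx}$. The functional $V_i$ is corepresented by the object $y_i$ with $F=c_i$, $V_i=\Q$ and the tautological map. Put $\epsilon_i=\cone(Lc_i\to y_i)$. There is an exact triangle
\[
LU\to\id\to\bigoplus_i V_i\otimes\epsilon_i,
\]
and $LU=L\circ\id\circ U$ needs no more layers than the identity of the smaller category.

Next consider the inclusion $\iota$ of a subcategory cut out by finite functionals. It has a left adjoint $\lambda$, with $H_x\iota=H_{\lambda x}$ and $\id=\lambda\circ\id\circ\iota$. By the localization theorem \cite{Ne}, $\lambda$ induces a fully faithful functor on a Verdier quotient of the finite objects. So the restrictions are closed under cones.
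\end{proof}

Imposing the vanishing of finitely many further finite functionals does not increase depth, because they lift to the last one-point extension.

\subsection{Adjoining nullhomotopies}

Given functors $\Psi,U:\cC\to\cD$ and $u:\Psi\to U$, let $\cC_u$ be the category of objects $F$ with a nullhomotopy of $u_F$. For the zero transformation $\Psi[-1]\to U$, this is the category of objects $F$ with a map $\Psi F\to UF$.

\begin{lemma}\label{lem:null}
Let $\cC$ have depth $\le k$. Suppose $\Psi$ is built in $\ell$ layers from functors $\Phi\otimes y$, where $\Phi$ is finite, $y$ is compact, and $H_yU$ is finite. Then $\cC_u$ has depth $\le k+\ell$, and its finite functionals are built from those of $\cC$.
\end{lemma}

\begin{proof}
If $\ell=1$, then by adjunction $u$ is a finite list of maps $w_i:\Phi_i\to H_{y_i}U$ between finite functionals. A nullhomotopy of $w_i$ is a section of $\fib(w_i)\to\Phi_i$. Equivalently, it is a map $V_i\to\fib(w_i)$ whose composite to $\Phi_i$ is invertible. Thus $\cC_u$ is cut out of a one-point extension by the finite functionals $\cone(V_i\to\Phi_i)$.

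In general, first adjoin a nullhomotopy on the bottom layer $\Psi_1$. On the resulting category $u$ factors through $\Psi/\Psi_1$, and it remains to adjoin a nullhomotopy of that map. Now use induction on $\ell$.
\end{proof}

\subsection{Retracts}

\begin{proposition}\label{prop:retract}
Let $\cB$ have depth $\le k$, and let $\rho:\cA\to\cB$ and $\pi:\cB\to\cA$ satisfy $\pi\rho\cong\id$. Assume that
\begin{enumerate}
\item $\Phi\rho\pi$ is finite for every finite functional $\Phi$ on $\cB$;
\item the identity of $\cA$ is built in $\ell$ layers from functors $H_a\otimes b$, where $a,b$ are compact and $H_a\pi$, $H_b\pi$ are finite.
\end{enumerate}
Then $\cA$ has depth $\le2k+\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:depth} and (1), $\rho\pi=\id_\cB\circ\rho\pi$ is built in $k$ layers from functors $\Phi\otimes y$ with $\Phi$ and $y$ finite. By Lemma \ref{lem:null}, the category of pairs $(F,\phi:\rho\pi F\to F)$ has depth $\le2k$. Invertibility of $\phi$ is the vanishing of finitely many functionals $\cone(\Phi\rho\pi\to\Phi)$, which are finite by (1). So the category $\cC$ of pairs with $\phi$ invertible has depth $\le2k$.

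Consider the category of pairs $(F,N)$ with isomorphisms $\pi F\cong N$ and $\rho N\cong F$. Eliminating $N$ gives $\cC$. Eliminating $F$ gives the category of objects $N\in\cA$ with an automorphism $t$. So these are equivalent, and $N=\pi F$ defines a functor $U:\cC\to\cA$.

By (2), Lemma \ref{lem:null} applies to $u=t-1:U\to U$. Hence $\cC_u$ has depth $\le2k+\ell$. An object of $\cC_u$ is an object $N$ with an automorphism and a homotopy from it to the identity. Therefore $\cC_u\cong\cA$.
\end{proof}

\section{Microlocal theory of categories of finite depth}\label{sec:microlocal}

\begin{theorem}\label{thm:realize}
Let $\cC$ have depth $\le k$, and put $Y=M_\R\times\R^{10k+2}$. There is an $M$-periodic simplicial complex $K\subset Y$ with $K/M$ finite, a periodic union $\Lambda$ of closures of chambers of $K$, and an $M$-equivariant equivalence $\cC\cong\Sh(Y;\Lambda)$.
\end{theorem}

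\subsection{Posets}

An \emph{$M$-poset} $P$ has a free action of $M$ with finitely many orbits, and each element is comparable with only finitely many others. Let $\hgt(p)$ be the greatest $j$ for which there is a chain $p_0<\dots<p_j=p$. The height of $P$ is the maximum of $\hgt(p)$.

Let $D(P)$ be the $M$-category of functors $P\to D(\Q)$. The stalk $F_p$ is corepresented by $h_p$, which equals $\Q$ on $\{q\ge p\}$ and zero elsewhere. Every $F$ has the functorial bar resolution
\begin{equation}\label{eq:bar}
\cdots\to\bigoplus_{p_0<p_1}F_{p_0}\otimes h_{p_1}\to\bigoplus_{p_0}F_{p_0}\otimes h_{p_0}\to F.
\end{equation}
Consequently the compact, or \emph{perfect}, objects are those of finite total dimension. A \emph{module} is a perfect object concentrated in degree zero. For a finite set $S$ of perfect objects, let $D(P;S)$ be the subcategory on which $H_s$ vanishes for all $s\in S$.

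\subsection{Folding complexes into modules}

\begin{lemma}\label{lem:fold}
Let $c_1,\dots,c_s$ be perfect objects of $D(P)$. There is a finite poset $W$ of height $2$, a finite set $S_W$ of modules on $P\times W$, and an equivalence $D(P\times W;S_W)\cong D(P)$ with the following properties. The nonzero stalk functors on the left are the stalk functors on the right, up to shift. Each $H_{c_i}$ is a shift of $H_{\tilde c_i}$ for a module $\tilde c_i$ on $P\times W$.
\end{lemma}

\begin{proof}
After shifting, each $c_i$ is a complex of modules in homological degrees $0,\dots,L$, with $L\ge1$. Let $W$ consist of $w_0$ and of $w_j,a_j,b_j,w'_j$ for $1\le j\le L$, with
\[
w_j<a_j<w'_j,\qquad w_j<b_j<w'_j,\qquad w_{j-1}<w'_j .
\]
Its nerve is a chain of squares and edges glued at vertices. Regard $\tilde F\in D(P\times W)$ as a $W$-diagram in $D(P)$. Require that
\begin{itemize}
\item $\tilde F(a_j)=\tilde F(b_j)=0$;
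\item each square is cartesian;
\item each map $\tilde F(w_{j-1})\to\tilde F(w'_j)$ is invertible.
\end{itemize}
These conditions are corepresented by the external products of the $h_p$ with the modules $h_{a_j}$, $h_{b_j}$, $h_{w_j}/(h_{a_j}+h_{b_j})$ and $h_{w_{j-1}}/h_{w'_j}$. A diagram satisfying them is determined by $F=\tilde F(w_0)$, and $\tilde F(w_j)=F[-j]$.

Let $c=(C_L\to\dots\to C_0)$ have cycles $Z_j$. Define $\tilde c$ by
\[
\tilde c(w_j)=Z_j,\qquad\tilde c(a_j)=C_j,\qquad\tilde c(b_j)=0,\qquad\tilde c(w'_j)=Z_{j-1},
\]
with maps given by the inclusions, the differentials and the identities. On the $j$th square, $\tilde F$ is right Kan extended from $0\to F[1-j]\leftarrow0$. So the hom from $\tilde c$ to $\tilde F$ over that square is $\hom(c^{(j)},F)$, where $c^{(j)}\subset c$ is the subcomplex $C_j\to Z_{j-1}$. Up to signs, restriction to the two corners is restriction to $Z_j[j]$ and $Z_{j-1}[j-1]$. The signs can be absorbed, since the squares form a chain.

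The subcomplexes $c^{(j)}$ span $c$, consecutive ones meet in $Z_j[j]$, and no others meet. Gluing therefore gives $\hom(\tilde c,\tilde F)=\hom(c,F)$, naturally in $F$.
\end{proof}

\subsection{Realizing modules by spaces}

Let $Z$ be a finite simplicial complex with a base vertex $*$, and let $Z^\circ$ be the poset of its nonempty faces other than $*$. An order-preserving map $f:Z^\circ\to P$ defines subcomplexes
\[
Z_p=*\cup\bigcup_{f(\zeta)\le p}\zeta .
\]

\begin{lemma}\label{lem:space}
For every module $G$ on $P$ there is such a pair $(Z,f)$ with $\dim\zeta\le\hgt(f(\zeta))+2$ for all $\zeta\in Z^\circ$, for which the diagram $p\mapsto\tilde C_*(Z_p;\Q)$ is isomorphic to $G[2]$.
\end{lemma}

\begin{proof}
Quillen \cite{Q} identifies the homotopy theory of simply connected pointed rational spaces with that of positively graded dg Lie algebras. Under this identification, $c\mapsto\mathrm{Lie}(c[-1])$ is a colimit-preserving functor $\mathsf Q$ from complexes with homology in degrees $\ge2$ to rational spaces. It satisfies $\mathsf Q(\Q[j])=S^j_\Q$ and $\tilde C_*\mathsf Q\cong\id$.

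By \eqref{eq:bar}, $G[2]$ is obtained from a sum of objects $h_p[2]$ by successively coning off maps $\alpha:h_p[j+1]\to c$, with $1\le j\le\hgt(p)$. We construct $(Z,f)$ at each stage so that the $Z_q$ are simply connected and the diagram $Z_\bullet$ rationalizes to $\mathsf Q(c)$. At the first stage, take a wedge of triangulated $2$-spheres with the appropriate labels $p$.

At a later stage, $\mathsf Q(\alpha)$ is an element of $\pi_{j+1}(Z_p)\otimes\Q$. Multiplying $\alpha$ by a nonzero integer does not change its cone, so we may assume that this element is integral. Represent it by a simplicial map from a triangulated sphere. Attach the simplicial mapping cone, which has dimension $j+2$, and label all new faces by $p$. This attaches a cell to exactly those $Z_q$ with $q\ge p$. Since $\mathsf Q$ and rationalization preserve colimits, the new diagram rationalizes to $\mathsf Q(\cone\alpha)$. The dimension bound holds because $j\le\hgt(p)$.
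\end{proof}

We use three kinds of conditions on an object $F$ of $D(Q)$, always imposed along whole $M$-orbits:
\begin{enumerate}
\item[(i)] $F_q=0$;
\item[(ii)] $F_q\to F_{q'}$ is invertible, for a pair $q<q'$;
\item[(iii)] $F_v\to\lim_{q>v}F_q$ is invertible, for a minimal element $v$.
\end{enumerate}

\begin{lemma}\label{lem:cone}
Let $P$ have height $h$, and let $G_1,\dots,G_s$ be modules on $P$. Then $D(P)[H_{G_1},\dots,H_{G_s}]$ is cut out by conditions (i) and (ii) from $D(Q)$, for an $M$-poset $Q\supset P$ of height $\le h+3$. Up to shift, the graded pieces of $V_i\to H_{G_i}$ are the maps $F_v\to\lim_{q>v}F_q$ for an orbit of minimal elements $v$. Every other stalk is zero or a stalk over $P$.
\end{lemma}

\begin{proof}
We treat one module $G$; several are handled by disjoint copies of the construction. Take $(Z,f)$ from Lemma \ref{lem:space}. Let $\hat Z$ be the poset of all faces of $Z$, including the empty face $v$. Let $Q$ be the double mapping cylinder of
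\[
P\leftarrow M\times Z^\circ\to M\times\hat Z .
\]
That is, $Q$ is the disjoint union of these three posets, and an element of the middle one lies below its two images and everything above them.

Impose (ii) from each middle element to its two images, and (i) at the base vertex of each copy of $\hat Z$. What remains is an object $F\in D(P)$ and, for each $m\in M$, a complex $V_m$ with a map to a limit over the nonempty faces of $Z$. For $m=0$, the diagram in this limit is $f^*F$, extended by zero at $*$. The left Kan extension formula identifies the limit with
\[
\hom(\tilde C_*(Z_\bullet),F)=\hom(G[2],F).
\]
This gives the one-point extension, up to a shift of $V$.

Consider a chain $\zeta_0<\dots<\zeta_a<p_0<\dots<p_b$ passing from $Z^\circ$ to $P$. Then $a\le\dim\zeta_a\le\hgt(p_0)+2$ and $\hgt(p_0)+b\le h$. So its length is at most $h+3$. Chains that avoid $P$ have length at most $\dim Z+1\le h+3$.
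\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}

We may assume $k\ge1$. We claim that $\cC\cong D(P;S)$, where $P$ has height $\le5(k-1)$ and the finite functionals are the restrictions of the $H_c$ with $c$ perfect. For $k=1$, take $P$ discrete. For the inductive step, apply Lemma \ref{lem:fold} to the objects defining the next one-point extension, and then Lemma \ref{lem:cone}. The height increases by at most $5$. The old and new vanishing conditions are built from stalks, so they are given by perfect objects. This proves the claim.

Now apply Lemma \ref{lem:fold} to the objects of $S$. Then $\cC$ is cut out of $D(P\times W)$ by modules only. Apply Lemma \ref{lem:cone} to all these modules, and impose both (i) and (iii) at each new element $v$. This forces $V_i=H_{G_i}=0$. So $\cC$ is cut out of some $D(Q)$ by conditions (i)--(iii), with $Q$ of height $\le5k$.

Replace $Q$ by its poset of nonempty chains. Pullback along the map that takes a chain to its maximum identifies $D(Q)$ with the functors that invert all inclusions preserving the maximum. (The nerve is glued from simplices, and on a simplex this map has a fully faithful right adjoint.) It is enough to invert the inclusions that add one element. Conditions (i), (ii), (iii) become conditions of the same kinds at $\{q\}$, at $\{q\}\subset\{q,q'\}$ and at $\{v\}$.

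So we may assume that $Q$ is the face poset of a simplicial complex $K$ of dimension $\le5k$. In the notation of (S2), each condition then reads $\mu_{\sigma,J}F=0$, where either $J=\varnothing$, or $J=\{w\}$, or $J$ is the whole link. After repeating the subdivision, we may also assume that distinct vertices in one orbit are at least three edges apart. Then $K/M$ is a simplicial complex, and closed stars inject into it.

Number the vertices of $K/M$ by distinct integers $t$, and place them at the points $(t,t^2,\dots,t^d)$, where $d=10k+2$. Any $d+1$ of these points are affinely independent, so this embeds $K/M$ in $\R^d$. Choose an equivariant map from the vertices of $K$ to $M_\R$. The two maps together embed $K$ as a closed periodic subcomplex of $Y$.

Affine functions on $\R^d$ restrict to the moment curve as the polynomials in $t$ of degree $\le d$. Put $g(t)=\prod_{s\in\sigma}(t-s)^2$. The polynomials
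\[
g,\qquad g\cdot\bigl((t-w)^2-\tfrac12\bigr),\qquad -g
\]
have degree $\le d$ in the three respective cases. They show that every chamber $C(\sigma,J)$ occurring in our conditions is nonempty. Let $\Lambda$ be the closure of the union of all the other chambers. By (S1) and (S2), a complex lies in $\Sh(Y;\Lambda)$ exactly when it is an object of $D(Q)$ that satisfies our conditions. \qed

\section{Coherent sheaves and the diagonal}\label{sec:coherent}

\begin{theorem}\label{thm:depth}
Let $X$ be a $T$-scheme, not necessarily proper, with $\delta=\delta_T(X)<\infty$. Then $\cA_X$ has depth $\le3\delta+7$.
\end{theorem}

\subsection{Homotopy finiteness}

Efimov \cite{E1} proved that $D^b\Coh(X)$ is homotopically finitely presented, for every separated scheme of finite type over a field of characteristic zero. By \cite{TV}, this means that it is a compact object in the Morita homotopy theory of dg categories, and it implies smoothness. We need the following consequence, in which gradings play no role.

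\begin{lemma}\label{lem:hfp}
Let $A$ be the endomorphism dg algebra of a generator of $D^b\Coh(X)$. Let $B_\infty=\colim B_J$ be a filtered colimit of dg algebras under $B$, and let $N$ be a perfect $B$--$A$-bimodule. If $B_\infty\otimes_BN$ is perfect over $B_\infty$, then $B_J\otimes_BN$ is perfect over $B_J$ for large $J$.
\end{lemma}

\begin{proof}
Bimodules that are perfect on one side are the Morita morphisms \cite{To}. By compactness, $B_\infty\otimes_BN$ is therefore induced from a $B_J$--$A$-bimodule $N'$ that is perfect over $B_J$. Since $A$ is smooth, $N'$ is a perfect bimodule. Two perfect bimodules that become isomorphic over $B_\infty$ do so at a finite stage.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

Put $\cA=\cA_X$ and $\ell=\delta+1$. By Lemma \ref{lem:diag} there are functors $0=\Psi_0,\dots,\Psi_\ell=\id_\cA$, where $\Psi_{j+1}$ is the cone of a map $\bigoplus H_a\otimes b\to\Psi_j$ from a finite sum. Let $\mathfrak a$ be the finite set of all the objects $a$ and $b$ that occur. Its twists generate $\cA$. We construct $\cB$ of depth $\le\ell+2$ as in Proposition \ref{prop:retract}. That gives depth $\le3\ell+4=3\delta+7$.

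\smallskip
\noindent\emph{Step 1: a retraction.}
We construct $\cB_j$ of depth $\le j$ and functors $\rho_j:\cA\to\cB_j$ and $\pi_j:\cB_j\to\cA$ with $\pi_j\rho_j\cong\Psi_j$. Start with $\cB_0=0$.

Each component $H_a\otimes b\to\Psi_j$ of the next attaching map is adjoint to a map $H_a\to H_b\pi_j\rho_j$. The functional $H_b\pi_j$ is a filtered colimit of finite ones, and $H_a$ is compact. So this map factors through $\Phi\rho_j$, for some finite $\Phi$ with a map $\Phi\to H_b\pi_j$. Let $\cB_{j+1}$ be the one-point extension of $\cB_j$ by these $\Phi$, and set
\[
\rho_{j+1}(N)=(\rho_jN,\ H_aN\to\Phi\rho_jN),\qquad
\pi_{j+1}(F,V)=\cone\Bigl(\bigoplus V\otimes b\to\pi_jF\Bigr).
\]
Then $\pi_{j+1}\rho_{j+1}\cong\Psi_{j+1}$. At the last stage we get $\rho$ and $\pi$ with $\pi\rho\cong\id$. Below we keep the name $\pi$ for its composites with forgetful functors.

\smallskip
\noindent\emph{Step 2: two more rounds.}
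For $a\in\mathfrak a$, write $H_a\pi=\colim_\alpha\Phi_{a,\alpha}$ with each $\Phi_{a,\alpha}$ finite. The isomorphism $H_a\cong H_a\pi\rho$ factors through some $\Phi_{a,\alpha_0}\rho$. Let $\cB_\varnothing$ be the one-point extension of $\cB_\ell$ by maps $W_a\to\Phi_{a,\alpha_0}$, and lift $\rho$ so that $W_a\rho=H_a$. For $\alpha\ge\alpha_0$ put
\[
\Gamma_{a,\alpha}=\cone(W_a\to\Phi_{a,\alpha}),\qquad
\Gamma_a=\colim_\alpha\Gamma_{a,\alpha}=\cone(W_a\to H_a\pi).
\]
Then $\Gamma_a\rho=0$, and each $\Gamma_{a,\alpha}\rho$ is compact. So for each pair $(a,\alpha)$ we may choose $\alpha'\geq\alpha$ and a nullhomotopy of $\Gamma_{a,\alpha}\rho\to\Gamma_{a,\alpha'}\rho$.

For a finite set $J$ of pairs $(a,\alpha)$, let $\cB_J$ be obtained from $\cB_\varnothing$ by adjoining nullhomotopies of the maps $\Gamma_{a,\alpha}\to\Gamma_{a,\alpha'}$. By Lemma \ref{lem:null} it has depth $\le\ell+2$. Our choices lift $\rho$ to $\cB_J$. For every finite $\Phi$ on $\cB_J$, the functional $\Phi\rho$ is built from the $H_a$ with $a\in\mathfrak a$.

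\smallskip
\noindent\emph{Step 3: finitely many relations suffice.}
Choose a compact generator of $\cB_\varnothing$, and apply to it the left adjoints of the forgetful functors. This presents $\cB_J$ as graded modules over a dg algebra $B_J$, compatibly in $J$. Restriction of functionals becomes extension of scalars. Put $B_\infty=\colim B_J$.

Let $A$ be the graded endomorphism algebra of $\bigoplus_{a\in\mathfrak a}a$. This object generates $D^b\Coh(X)$, by Lemma \ref{lem:diag}(1). By Step 1, the $B_\varnothing$--$A$-bimodule $N$ of $\pi$ is perfect. As a $B_\varnothing$-module it is $\bigoplus_aH_a\pi$.

Over $B_\infty$ every map $\Gamma_{a,\alpha}\to\Gamma_{a,\alpha'}$ is null. So $\Gamma_a$ vanishes there, and $N$ becomes the perfect module $\bigoplus W_a$. By Lemma \ref{lem:hfp}, $N$ is perfect over some $B_J$, and hence so is each $\Gamma_a$. A perfect module that vanishes over $B_\infty$ vanishes at a finite stage.

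Thus for large $J$ we have $H_a\pi\cong W_a$ on $\cB_J$, for all $a\in\mathfrak a$. Both hypotheses of Proposition \ref{prop:retract} follow. \qed

\subsection{The size of $\delta$}\label{sec:delta}

\begin{proposition}\label{prop:delta}
Let $X$ be a $T$-scheme of dimension $n$.
\begin{enumerate}
\item If $X$ is a variety, then $\delta_T(X)\ge n$.
\item If $X$ is a smooth variety and $\delta_T(X)<\infty$, then $\delta_T(X)\le8n+4$.
\item $\delta_{T\times\Gm}(X\times\Gm)$ is finite. It is at most $4n+1$ if $X$ is a smooth variety.
\item Suppose $X$ has a filtration by stable closed subsets whose successive differences are stable open subsets of representations of $T$. Then $\delta_T(X)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Rouquier's argument \cite{R}. Choose a smooth closed point $x$ near which all the factors in a filtration of $\cO_\Delta$ have locally free cohomology. Apply the corresponding integral transforms to the residue field $k(x)$. This builds $k(x)$ in $\delta+1$ layers from free $\cO_{X,x}$-modules. So any composite of $\delta+1$ maps that are zero on cohomology vanishes on $k(x)$. But $\mathrm{Ext}^*(k(x),k(x))$ contains a nonzero product of $n$ classes of degree one.

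(2) The complement of a stable affine chart is an invariant Cartier divisor. Using the line bundles of these divisors, every equivariant coherent sheaf $E$ on $X\times X$ has a left resolution by finite sums of external products of line bundles. Let $\Theta$ consist of the first $\ell=2n+1$ terms. The obstruction to splitting $\Theta\to E$ lies in an $\mathrm{Ext}^{2n+1}$ between sheaves on a smooth $2n$-fold, so it vanishes. Thus every $E$ is a summand of an object with $\ell$ layers.

Write $[\cO_\Delta]=[g_1]-[g_2]$, where $g_1,g_2$ are sums of external products of sheaves. By Heller's criterion for equality in a Grothendieck group \cite{He}, there are sheaves $U,V,W$ such that both $\cO_\Delta\oplus g_2\oplus W$ and $g_1\oplus W$ are extensions of $V$ by $U$. Choose complexes $U',V'$ so that $U\oplus U'$ and $V\oplus V'$ have $\ell$ layers, and put $W'=W\oplus U'\oplus V'$. Then $\cO_\Delta\oplus g_2\oplus W'$ and $g_1\oplus W'$ have $2\ell$ layers. So $W'$ has $2\ell+1$ layers, and so does $g_2\oplus W'$. Hence $\cO_\Delta$ has $4\ell+1=8n+5$ layers.

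(3) By Lemma \ref{lem:diag}, some $\Theta=\cO_\Delta\oplus C$ is built in $\ell$ layers. For smooth $X$ we may take $\ell=2n+1$. Let $z_1,z_2$ be the coordinates on $\Gm\times\Gm$. Consider the endomorphism of $\Theta\boxtimes\cO_{\Gm\times\Gm}$ that is $z_1/z_2-1$ on the first summand and the identity on the second. Its cone is the diagonal of $X\times\Gm$, and it has $2\ell$ layers.

(4) Let $Z$ be open in a representation, and let $X'$ be any $T$-scheme. Homotopy invariance and localization \cite{T1} show that $G_0^T(Z)\otimes G_0^T(X')\to G_0^T(Z\times X')$ is onto. By the localization sequence the same holds with $X$ in place of $Z$. Take $X'=X$ and apply Lemma \ref{lem:diag}(2).
\end{proof}

Part (4) applies to toric varieties, filtered by orbits, and to Schubert varieties, filtered by cells. By \cite{BB}, it also applies to smooth projective varieties with finitely many fixed points, all rational. On the other hand, $\delta=\infty$ for a smooth projective curve of positive genus, because its diagonal has a nonzero component in $H^1\otimes H^1$.

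\section{Perfect complexes and compactly supported sheaves}

\subsection{Construction of the correspondence}

\begin{lemma}\label{lem:perf}
Let $X$ be proper. The functor $E\mapsto E\otimes\omega$ identifies $\Perf_T(X)$ with the category of $N\in\cA_X$ such that $H_a(N)$ has finite total dimension for every $a\in\Coh_T(X)$.
\end{lemma}

\begin{proof}
The functor is $E\mapsto\DD(E^\vee)$, so it is fully faithful. By properness, $H_a(E\otimes\omega)=\hom_X(E^\vee,\DD a)$ is finite-dimensional.

Conversely, let $N$ satisfy the condition. Then $N$ is compact by Lemma \ref{lem:diag}(3). By Lemma \ref{lem:diag}(1), $\hom_X(k(x),N)$ is bounded for every closed point $x$. Dually, $\DD N$ has bounded derived fibers, so it is perfect.
\end{proof}

\begin{proof}[Proof of parts (1) and (3) of the Main Theorem]
Suppose $\delta<\infty$. Theorems \ref{thm:depth} and \ref{thm:realize} give
\[
\cA_X\cong\Sh(M_\R\times\R^d;\Lambda),\qquad d=10(3\delta+7)+2=30\delta+72 .
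\]
For each face $\sigma$ of $K$, consider the functional $F\mapsto\bigoplus_{m\in M}F_{\sigma+m}$. It has the form $H_a$ with $a$ compact, and these objects $a$ generate. There are finitely many orbits of faces. So the condition in Lemma \ref{lem:perf} says exactly that $F$ has finite-dimensional stalks and compact support. This proves (1). Since $K/M$ is finite, here $\Sh_{cb}(M_\R\times\R^d;\Lambda)=\Sh_{cc}(M_\R\times\R^d;\Lambda)$.

For (3), apply the same two theorems to $X\times\Gm$ with its action of $T\times\Gm$, using Proposition \ref{prop:delta}(3). Its equivariant category is again $\cA_X$, and the extra factor $\Z$ of the character lattice acts trivially. We obtain
\[
\cA_X\cong\Sh(M_\R\times\R\times\R^{d'};\Lambda),
\]
and every sheaf on the right is isomorphic to its translates by $\Z$. There are finitely many faces modulo $M\times\Z$. So the condition in Lemma \ref{lem:perf} now says that $F$ has finite-dimensional stalks and that its support has bounded image in $M_\R$.
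\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Proposition \ref{prop:delta}(3), the proof of (3) gives $d=1+30(4n+1)+72=120n+103$. In the case of isolated rational fixed points, parts (4) and (2) of that proposition give $d\le30(8n+4)+72=240n+192$, with compact supports. We can always increase $d$ by multiplying $\Lambda$ by a cotangent fiber of $\R$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $\kappa$ be the embedding, and put $Y=M_\R\times\R^d$. By \cite[Theorem B]{HR} and \cite{BV}, some $G\in\Perf_T(X)$ generates $\Perf(X)$. Its twists then generate $\Perf_T(X)$. Choose a periodic subanalytic triangulation of $Y$ adapted to $\kappa G$ and its translates. Let $P$ be the face poset of the subcomplex that supports them. It is an $M$-poset of height $\le\dim Y$, and $\kappa$ takes values in its perfect objects.

Apply \eqref{eq:bar} to $\kappa E$. This filters $H_E(E')=H_{\kappa E}(\kappa E')$, naturally in $E$ and $E'$, with $\dim Y+1$ layers. Each layer is a finite sum of shifts of
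\[
H_{h_p}(\kappa E)^*\otimes H_{h_q}(\kappa E').
\]
Taking $E=E'=G$, we see that the diagonal bimodule of $A=\hom_X(G,G)$ is built in $\dim Y+1$ layers from external products of finite-dimensional graded modules.

The generator $G^\vee\boxtimes G$ identifies graded $A$-bimodules with equivariant quasicoherent complexes on $X\times X$. It identifies the diagonal bimodule with $\cO_\Delta$. A finite-dimensional module corresponds to a complex on $X$ whose homs from all perfect complexes are finite-dimensional. On a proper scheme such a complex is bounded and coherent \cite[Theorem 1.1.3]{BNP}. Hence $\delta\le\dim Y$.
\end{proof}

\subsection{Tensor products and convolution}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
In case (1) we have $\dim X\le\delta\le\dim T$. A faithful torus action has an orbit of dimension $\dim T$, so there is a dense orbit.

In case (2), let $\kappa$ be the embedding and $L$ an equivariant line bundle. The local Euler characteristic $\varphi$ of $\kappa L$ is a unit in the convolution ring of compactly supported constructible functions. Put $\varepsilon=\int\varphi=\pm1$. We claim that
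\begin{equation}\label{eq:dilate}
\varphi^{\star j}(jy)=\varepsilon^{j-1}\varphi(y)\qquad(j\ge1).
\end{equation}
The proof reduces to a line, as in Benchoufi's description of these units \cite{Be}. For $Y=\R$, the rule $1_{[a,b]}\mapsto(t^a,t^b)$ embeds the convolution ring in $\Z[\R]\times\Z[\R]$. The units of $\Z[\R]$ are the $\pm t^a$. So $\varphi$ goes to some $(\varepsilon t^a,\varepsilon t^b)$, and \eqref{eq:dilate} follows. In general, pushforward along a linear form commutes with convolution and dilation. These pushforwards are jointly injective, by Schapira's inversion formula \cite{S}. This proves the claim.

The complex $\hom_T(\cO,L^j)$ is the costalk of $\kappa(L^j)$ at the origin. Its Euler characteristic depends only on $\varphi^{\star j}$, and dilation does not change it. By \eqref{eq:dilate}, it is bounded in $j$.

Suppose $X$ has no dense orbit. By Rosenlicht's theorem there is a transcendental invariant rational function $f$. For a sufficiently ample equivariant $L$, the sections $s$ such that $fs$ is regular form a nonzero representation. After twisting $L$, we may take such an $s$ to be invariant. Then $s^j,fs^j,\dots,f^js^j$ are independent invariant sections of $L^j$, and $L^j$ has no higher cohomology for large $j$. This contradicts the bound. So $X$ has a dense orbit, and being normal it is toric.
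\end{proof}

\subsection{An open problem on the dimension}

The Main Theorem determines the least dimension only up to a constant factor. For toric varieties the lower bound $\delta$ is attained, by \cite{FLTZ}. We have not been able to answer the following.

\begin{question}
Is there a constant $c$ such that every proper variety over $\Q$ with a faithful action of $T$ and $\delta_T(X)<\infty$ has a compactly supported correspondence in dimension at most $\delta_T(X)+c$?
\end{question}

\begin{thebibliography}{FLTZ2}

\bibitem[BH]{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.
\bibitem[BC]{BC} S. Bai and L. C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. 159 (2023).
\bibitem[Be]{Be} M. Benchoufi, \emph{Convolution invertibility for constructible sheaves and functions}, arXiv:2604.23872.
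\bibitem[BNP]{BNP} D. Ben-Zvi, D. Nadler and A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).
\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[Bo]{Bo} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).
\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compos. Math. 125 (2001).
\bibitem[BV]{BV} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).
\bibitem[CZ]{CZ} G. Carlsson and A. Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009).
\bibitem[E1]{E1} A. Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).
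\bibitem[E2]{E2} A. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint, 2023.
\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011).
\bibitem[FLTZ2]{FLTZ2} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{The coherent-constructible correspondence for toric Deligne--Mumford stacks}, arXiv:0911.4711.
\bibitem[FH]{FH} D. Favero and J. Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. 9 (2023).
\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).
\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).
\bibitem[HHL]{HHL} A. Hanlon, J. Hicks and O. Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).
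\bibitem[He]{He} A. Heller, \emph{Some exact sequences in algebraic $K$-theory}, Topology 3 (1965).
\bibitem[HS]{HS} Y. Hu and P. Suh, \emph{Coherent-constructible correspondence for toric fibrations}, arXiv:2304.00832.
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[Ku]{Ku} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).
\bibitem[KZ]{KZ} T. Kuwagaki and B. Zhang, \emph{Almost mathematics, persistence modules, and Tamarkin category}, arXiv:2503.15933.
\bibitem[LS]{LS} O. Lazarev and Z. Sylvan, \emph{Prime-localized Weinstein subdomains}, Geom. Topol. 27 (2023).
\bibitem[Lu]{Lu} V. Lunts, \emph{Categorical resolution of singularities}, J. Algebra 323 (2010).
\bibitem[Ma]{Ma} M. Mather, \emph{Counting homotopy types of manifolds}, Topology 4 (1965).
\bibitem[Mo]{Mo} R. Morelli, \emph{The $K$-theory of a toric variety}, Adv. Math. 100 (1993).
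\bibitem[N]{N} D. Nadler, \emph{Microlocal branes are constructible sheaves}, Selecta Math. 15 (2009).
\bibitem[NZ]{NZ} D. Nadler and E. Zaslow, \emph{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. 22 (2009).
\bibitem[Ne]{Ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem[Q]{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).
\bibitem[R]{R} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[S]{S} P. Schapira, \emph{Tomography of constructible functions}, Lecture Notes in Comput. Sci. 948, Springer, 1995.
\bibitem[T1]{T1} R. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. 113, Princeton, 1987.
\bibitem[T2]{T2} R. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).
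\bibitem[To]{To} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\end{thebibliography}

\end{document}
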